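\documentclass[prl,aps,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\mathrm{Tr}}

\begin{document}

\title{An $N$-Particle Duality in Entanglement Giving an Exact, Contact-Free Test of Quantum Indistinguishability at Any Interaction Strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bose and Home showed that the entanglement of two identical particles has a dual form, which can reveal their indistinguishability while they stay apart. We extend this test to any number $N$ of particles and make its independence of interactions exact. The particles remain arbitrarily far apart and no run is discarded. The statistics of the result are the same for every interaction that respects one discrete rotation and conserves an internal label, whatever its strength, range or time dependence. We also prove that entanglement is indispensable: a contact-free test that starts from Schmidt number $s$ and always accepts identical particles must accept a foreign particle with probability at least $1/s$. Our test attains this bound. It certifies the indistinguishability of $N$ particles, for arbitrary internal states, in a number of runs that is independent of $N$ and asymptotically optimal, including the constant.
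\end{abstract}

\maketitle

Two-particle interference, seen with photons, electrons and atoms \cite{hom}, is the standard evidence for quantum indistinguishability (QI). For ions and molecules this evidence is harder to read, since forces between particles that meet at a beam splitter can imitate or hide the effects of statistics \cite{stenholm}. Bose and Home \cite{bh} proposed to avoid the meeting by means of a duality: for two identical particles, the variable that labels them and the variable in which they are entangled can trade roles. The duality has been observed with photons \cite{ma,moreva} and examined for distinguishable particles and for macroscopic light \cite{kk,lee}. Roos {\em et al.} \cite{roos} gave two further protocols for a distant pair, one of which cancels the dynamical phase of two ions by adiabatic motion along symmetric arms. These schemes involve two particles or two modes. Efficient tests of QI for $N$ particles have appeared recently \cite{novo,schadow,robbio,shch26}, but they assume non-interacting particles and let them meet in an interferometer. Nor does distance alone remove interactions. The Coulomb phase gathered at separation $D$ over a time $D/v$ does not decrease with $D$. We therefore ask whether the QI of many particles can be tested without contact and with {\em no} error from interactions, and how much entanglement this requires.

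The answer rests on the following observation. For a suitable entangled state of particles on a ring, rotating the ring by one site has the same effect as cyclically exchanging the particles. The eigenvalue of this rotation is conserved, however strongly the particles interact. In the dual form of the state each particle can be sent to its own detector, where its contribution to the eigenvalue is read locally. This gives an exact test (Theorem 1). We then show that no contact-free test can manage with less entanglement (Theorem 2), and that ours certifies QI at essentially the best possible rate (Theorem 3).

Some of the ingredients are old. The link between rotation and exchange explains the missing spectral lines of symmetric molecules \cite{spectra}, and it underlies the ion protocol of Ref.~\cite{roos}. For non-interacting particles, cyclic symmetry gives the Fourier suppression laws and the tests built on them \cite{tichy,dittel,kpk,novo,robbio}. What is new here, to our knowledge, is an $N$-particle test that is both contact-free and exact under interactions, together with a sharp converse.

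Let $c^\dagger_{x,B,\chi}$ create a particle at position $x$ with an accessible internal {\em label} $B$. The index $\chi$ collects all the {\em hidden} variables that are not measured, such as vibrational state or isotope. We put $\eta=1$ for bosons and $\eta=-1$ for fermions. Place $n\ge2$ traps $A_1,\dots,A_n$ evenly on a horizontal circle, so that the rotation $r$ by $2\pi/n$ about the $z$ axis takes $A_j$ to $A_{j+1}$. Choose orthogonal labels $B_1,\dots,B_n$, with indices read modulo $n$, and consider
\begin{equation}
|\Psi\rangle=\frac1{\sqrt n}\sum_{k=0}^{n-1}\ \prod_{j=1}^{n}c^\dagger_{A_j,B_{j+k},\chi_j}|0\rangle .
\label{state}
\end{equation}
If the traps identify the particles, this state is entangled in $B$:
\begin{equation}
|\Psi\rangle=\frac1{\sqrt n}\sum_k|B_{1+k}\rangle_{A_1}\cdots|B_{n+k}\rangle_{A_n}\otimes|h\rangle ,
\label{direct}
\end{equation}
where $|h\rangle=|\chi_1,\dots,\chi_n\rangle$. Each term also contains every label exactly once, so the labels can identify the particles instead. Ordering the $k$th product by label takes $k$ cyclic shifts, each with sign $\eta^{n-1}$, and gives
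\begin{equation}
|\Psi\rangle=\sum_k\frac{\eta^{k(n-1)}}{\sqrt n}|A_{1-k}\rangle_{B_1}\cdots|A_{n-k}\rangle_{B_n}\otimes P^k|h\rangle ,
\label{dual}
\end{equation}
where $P|\chi_1,\dots,\chi_n\rangle=|\chi_n,\chi_1,\dots,\chi_{n-1}\rangle$. When all the $\chi_j$ agree, the particles are now entangled in $A$. When the $\chi_j$ are mutually orthogonal, the hidden variables record $k$ and this dual entanglement is lost. For $n=2$, Eqs.~(\ref{direct}) and (\ref{dual}) are the duality of Ref.~\cite{bh}.

We need a slightly more general state. Besides the ring, $N-n\ge0$ further particles may be parked in traps on the axis, with a fixed label. The joint hidden state $h$ of all $N$ particles is arbitrary. The motional wave function $g(x_1,\dots,x_N)$, with $x_j$ in the $j$th trap, need only satisfy
\begin{multline}
g(rx_n,rx_1,\dots,rx_{n-1};rx_{n+1},\dots,rx_N)\\
=g(x_1,\dots,x_N).
\label{gsym}
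\end{multline}
Rotated copies of one wave packet, with axially symmetric packets for the parked particles, have this property. So does a positive, non-degenerate ground state of interacting particles in symmetric traps. Let $|\Psi_h\rangle$ be the state (\ref{state}) built with amplitudes $g$ and $h$. The map $h\mapsto\Psi_h$ is an isometry because the traps are disjoint.

Let $R=\exp(-2\pi iL_z/n\hbar)$, with $L_z$ the total orbital angular momentum, so that $Rc^\dagger_{x,B,\chi}R^\dagger=c^\dagger_{rx,B,\chi}$. Under $R$, the particle in $A_j$ moves to $A_{j+1}$ and takes along $B_{j+k}$ and $\chi_j$. This replaces $k$ by $k-1$ and $h$ by $Ph$, where $P$ acts on the ring particles only. By Eq.~(\ref{gsym}) the motional amplitude is unchanged. Restoring the order of the creation operators gives a factor $\eta^{n-1}$, so
\begin{equation}
\eta^{n-1}R\,|\Psi_h\rangle=|\Psi_{Ph}\rangle .
\label{key}
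\end{equation}

We now describe the test. Let the circle have radius $a$, and let the traps be hard-walled balls of radius $w$. The parked particles sit at heights $-\ell,-2\ell,\dots$. The test has three stages.

(i) The $n$ traps seen by label $B_b$ rise vertically to height $b\ell$, for $b=1,\dots,n$. This label-dependent transport plays the part of the polarizing beam splitters of Ref.~\cite{bh}.

(ii) The $n$ traps at each height are replaced by one coaxial cylinder of height $2w$ that contains them. Its radius then shrinks from $a+w$ to $w$.

(iii) Each of the $N$ particles is now in its own small trap on the axis. Local detectors simultaneously measure their orbital angular momenta $m_i\hbar$ modulo $n\hbar$. With $\zeta=e^{-2\pi i/n}$, the result of the run is
\begin{equation}
Z=\eta^{n-1}\zeta^{\,m_1+\dots+m_N}.
\end{equation}

{\em Theorem 1.} Suppose that the Hamiltonian conserves each particle's label and commutes with $R$ at all times. Then no two particles are ever closer than
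\begin{equation}
D=\min\{2a\sin(\pi/n),\ell\}-2w,
\end{equation}
which can be made as large as desired. For every initial hidden state $\rho$ and every speed of transport,
\begin{equation}
\mathrm{Prob}(Z=\zeta^q)=\Tr(\rho\,\Pi_q),\quad
\Pi_q=\frac1n\sum_{k=0}^{n-1}\zeta^{-qk}P^k .
\label{main}
\end{equation}
In particular, $\langle Z^k\rangle=\Tr(\rho P^k)$.

To prove this, note that in stage (i) each ring particle stays above its own starting point, so any two are separated horizontally by at least $2a\sin(\pi/n)-2w$. In stage (ii) each cylinder holds exactly one particle, because the labels in every term of Eq.~(\ref{dual}) are distinct. The vertical separations are then at least $\ell-2w$, as is the distance of a parked particle from any other particle throughout.

The measurement in stage (iii) therefore determines $L_z$ modulo $n\hbar$, and the projector on the outcome $Z=\zeta^q$ is
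\[
E_q=\frac1n\sum_{k=0}^{n-1}\zeta^{-qk}(\eta^{n-1}R)^k .
\]
The evolution operator $U$ commutes with $R$, and hence with $E_q$. By Eq.~(\ref{key}),
\begin{equation}
E_qU|\Psi_h\rangle=UE_q|\Psi_h\rangle=U|\Psi_{\Pi_qh}\rangle .
\label{proof}
\end{equation}
The squared norm of this vector is $\langle h|\Pi_q|h\rangle$. Mixed states follow by linearity. $\square$

The traps of stages (i) and (ii) commute with $R$ by construction. So does any potential that depends on the distances between particles, including Coulomb, van der Waals and many-body forces, and so does the interaction of dipoles aligned with the axis. The forces may depend on time, on the labels and on the hidden variables, and they may even change the hidden variables during the run. They can excite the motion and transfer angular momentum between particles, so the individual $m_i$ do depend on them. The distribution of $Z$ does not. Even for $n=2$ this goes beyond cancelling a phase, since the full contrast survives arbitrary non-adiabatic excitation.

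The test also reveals the statistics. For even $n$ and identical hidden states, every run gives $\sum_im_i\equiv0$ for bosons and $\sum_im_i\equiv n/2$ for fermions, modulo $n$.

Some restriction on the interaction is unavoidable for this scheme. An unrestricted potential could multiply the $k$th term of Eq.~(\ref{dual}) by $\zeta^k$, which would multiply $Z$ by $\zeta$ and, for $n=2$, make bosons look like fermions. Small violations of the symmetry are harmless, however. If a bounded label-conserving term $W(t)$ is added to the Hamiltonian, Duhamel's formula shows that $U$ changes by at most $\hbar^{-1}\int\|W\|dt$ in norm. The distribution of $Z$ changes by no more than this in total variation. Forces that couple the orientation of a hidden variable to the orbital motion must be counted in $W$.

Like the scheme of Ref.~\cite{bh}, our test needs an entangled input. We now show that {\em every} contact-free test does. A test that is independent of interactions must work when they vanish, so we set them to zero. Divide space into finitely many cells and start with $N$ particles in $N$ different cells. A {\em protocol} is a finite sequence of steps, each of which may depend on earlier outcomes. A step is one of the following.

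(a) A one-particle unitary is applied to every particle. It may move particles between cells or split their wave packets.

(b) One cell is measured. The Kraus operator for an outcome is a number $\kappa$ if the cell is empty, and an operator $K$ on the modes of the cell if it holds one particle.

Neither step acts on hidden variables. Absorbing a particle amounts to moving it to a spare cell. The protocol is {\em contact-free} if, with certainty, no cell holds two particles when a measurement is made or when the protocol ends.

Choose a subset $X$ of the particles. We compare the case ``same'', in which all particles have hidden state $\chi$, with the case ``diff'', in which those of $X$ have an orthogonal hidden state $\chi'$. The accessible initial state is common to both cases. It has Schmidt number at most $s$ if it is a mixture of pure states of Schmidt rank at most $s$ between $X$ and the rest \cite{terhal}.

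{\em Theorem 2.} If the initial Schmidt number is at most $s$ and the protocol is contact-free in the case ``diff'', then every record $o$ of outcomes satisfies
\begin{equation}
p_{\rm same}(o)\le s\,p_{\rm diff}(o).
\label{converse}
\end{equation}

A mixture is contact-free only if its components are, so it suffices to prove this for pure states. In the case ``diff'', write $d^\dagger$ for creation operators with hidden state $\chi'$ and $c^\dagger$ for those with $\chi$. Let $\psi$ be the unnormalized state conditioned on the record so far. Expand it as a matrix $\Gamma$, with rows indexed by Fock states of the $d$ particles and columns by Fock states of the $c$ particles. Initially $\mathrm{rank}\,\Gamma\le s$.

First, no step increases this rank. A step (a) acts separately on rows and columns. For a step (b), split the rows and the columns according to whether that kind of particle is absent from or present in the measured cell. Since there is no contact, the step acts as
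\begin{equation}
\begin{pmatrix}\Gamma_{00}&\Gamma_{01}\\ \Gamma_{10}&0\end{pmatrix}
\longmapsto
\begin{pmatrix}\kappa\Gamma_{00}&\Gamma_{01}K_c^T\\ K_d\Gamma_{10}&0\end{pmatrix},
\label{block}
\end{equation}
where $K_c$ and $K_d$ apply $K$ to the particle in the cell. If $\kappa\ne0$, the new matrix is
\[
\mathrm{diag}(\kappa,K_d)\;\Gamma\;\mathrm{diag}(1,K_c^T/\kappa).
\]
If $\kappa=0$, its rank is at most $\mathrm{rank}\,\Gamma_{01}+\mathrm{rank}\,\Gamma_{10}$. This is at most $\mathrm{rank}\,\Gamma$, because $\Gamma$ is block triangular.

Second, let $\mu$ be the linear map that replaces each $d^\dagger$ by the corresponding $c^\dagger$. It takes the initial state of the case ``diff'' to that of the case ``same''. It preserves the number of particles in each cell, and it commutes with both kinds of step, since these ignore the hidden variables. The conditioned state in the case ``same'' is therefore $\mu\psi$ at every stage.

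Third, append a measurement of the occupation of every cell. This only refines the record, so it is enough to prove Eq.~(\ref{converse}) for the refined record. The set ${\cal O}$ of the $N$ occupied cells is now fixed, and $\psi=\sum_Y\psi_Y$, where $\psi_Y$ has the $d$ particles in $Y\subset{\cal O}$ and the $c$ particles in ${\cal O}\setminus Y$. Different $Y$ use different rows {\em and} different columns of $\Gamma$. Thus $\Gamma$ is block diagonal, and at most $s$ of the $\psi_Y$ are non-zero. They are mutually orthogonal, and $\|\mu\psi_Y\|=\|\psi_Y\|$ because no cell is shared. The Cauchy--Schwarz inequality gives
\[
\|\mu\psi\|^2\le\Big(\sum_Y\|\psi_Y\|\Big)^2\le s\sum_Y\|\psi_Y\|^2=s\|\psi\|^2 ,
\]
which is Eq.~(\ref{converse}). $\square$

For $s=1$, Eq.~(\ref{converse}) forces the two normalized distributions to be equal. Without entanglement between $X$ and the rest, a contact-free protocol learns {\em nothing} about whether they are alike. This agrees with Ref.~\cite{roos}, where the protocol with independent atoms discards runs in which both reach one site, and the ion protocol relies on the Coulomb force to correlate the motion.

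For general $s$, a test that always accepts the case ``same'' accepts the case ``diff'' with probability at least $1/s$. This is sharp for every $2\le s\le N$. Put a single foreign particle on a ring with $n=s$, take $g$ to be a product, and accept when $Z=1$. The state (\ref{direct}) has Schmidt rank $s$ between that particle and the rest. The vectors $P^k|h\rangle$ are mutually orthogonal, so Eq.~(\ref{main}) gives acceptance probability exactly $1/s$.

We turn to what the test reveals about the hidden variables. For uncorrelated hidden states, Eq.~(\ref{main}) gives $\langle Z\rangle=\Tr(\rho_n\cdots\rho_2\rho_1)$. For a pure pair this is the factor $|\langle\chi_1|\chi_2\rangle|^2$ by which Ref.~\cite{bh} describes the passage to classical distinguishability. For $n\ge3$ it also contains a collective phase. For arbitrary, possibly entangled, hidden states the natural measure of QI is
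\begin{equation}
F=\Tr(\rho\,\Pi_{\rm sym}),\qquad \Pi_{\rm sym}=\frac1{N!}\sum_{\pi\in S_N}P_\pi ,
\end{equation}
where $P_\pi$ permutes the hidden states \cite{shch15}. It is the fidelity with the closest perfectly indistinguishable state \cite{schadow,robbio}.

{\em Theorem 3.} Assume the conditions of Theorem 1.

(1) Take $n=2\lfloor N/2\rfloor$, and assign the particles to the traps uniformly at random without disturbing their hidden state. For every $\rho$, the probability $p$ of $Z=1$ obeys
\begin{equation}
F\le p\le F+\omega_N(1-F),
\label{gap}
\end{equation}
where $\omega_N\le1/2$ for all $N\ge2$, and $\omega_N\le[1+o(1)]/N$ as $N\to\infty$.

(2) Suppose in addition that the dynamics ignores the hidden variables and the detection is non-destructive. Run the test on the first $n$ particles for $n=2,3,\dots,N$ in turn. Between rounds, prepare the motion and labels afresh by operations that ignore the hidden variables and keep the particles apart. Then all rounds give $Z=1$ with probability exactly $F$, and this event projects the hidden state with $\Pi_{\rm sym}$.

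The proof is in the supplementary material. By part (1), a source with $F=1$ never fails. A source with $F\le1-\epsilon$ passes $\nu$ independent runs with probability at most $\delta$ as soon as
\begin{equation}
\nu\ge\frac{\ln(1/\delta)}{(1-\omega_N)\,\epsilon}.
\label{runs}
\end{equation}
For comparison, consider a source that emits a symmetric state with probability $1-\epsilon$, and a state with $F=0$ otherwise. Any test that always accepts $F=1$ accepts this source with probability at least $(1-\epsilon)^\nu$. Hence Eq.~(\ref{runs}) is optimal for large $N$ and small $\epsilon$, including the constant, and part (2) attains the bound $(1-\epsilon)^\nu$ for every $N$. The scaling $\epsilon^{-1}\ln(1/\delta)$ was obtained by Robbio {\em et al.} \cite{robbio} for non-interacting photons. They also prove $F\ge2p-1$ for a fixed Fourier interferometer and separable hidden states. With random loading, Eq.~(\ref{gap}) gives this inequality for all hidden states, without contact and in the presence of interactions.

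In summary, the duality in entanglement extends to any number of particles and turns their exchange symmetry into a conserved quantity that distant detectors can read. The resulting test requires no knowledge of the strength or range of the forces, and its Schmidt number is the least that any contact-free test with the same error can have. The costs are a symmetric apparatus and a multipartite entangled input, whose experimental preparation we have not addressed. Theorem 2 also concerns strictly zero contact and leaves open the trade-off when contact is merely rare. Within these limits, the loss of QI in complex, strongly interacting objects can be measured without being confused with the effects of their interaction.

\begin{center}{\bf Supplementary material}\end{center}

We first prove part (1) of Theorem 3. Let $\gamma=(1\,2\cdots n)$, so that $P=P_\gamma$. By Theorem 1, $p=\Tr(\rho\,\Omega)$ with
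\[
\Omega=\frac1{N!}\sum_{\pi\in S_N}P_\pi\Pi_0P_\pi^{-1}.
\]
This operator lies in the centre of the group algebra of $S_N$. By Schur's lemma it acts on the irreducible representation $\lambda$ as the number $f_\lambda/d_\lambda$. Here $d_\lambda$ is the dimension of $\lambda$, and $f_\lambda$ is the dimension of its subspace fixed by $\gamma$. The number is $1$ for the trivial representation, which has weight $F$ in $\rho$. Equation (\ref{gap}) follows with $\omega_N$ defined as the largest $f_\lambda/d_\lambda$ over non-trivial $\lambda$. (Cyclic tests of this kind have been studied as circuits on accessible quantum registers \cite{kada}.)

Clearly $\omega_2=0$. Let $N\ge4$ be even, and put $\gamma'=(1\,2)\gamma(1\,2)$. Then $\gamma'\gamma^{-1}=(1\,2)(2\,3)$ is a three-cycle. Its conjugates by powers of $\gamma$ are three-cycles on all consecutive triples, and these generate the alternating group. Since $\gamma$ is odd, $\gamma$ and $\gamma'$ generate $S_N$. In a non-trivial irreducible representation their fixed subspaces therefore meet only in zero. Both have dimension $f_\lambda$, so $2f_\lambda\le d_\lambda$ and $\omega_N\le1/2$.

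For large even $N$ we use two published facts. The first is the bound of Fomin and Lulov \cite{fomin}. If $\sigma_u\in S_N$ consists of $m=N/u$ cycles of length $u$, the irreducible character $\theta_\lambda$ satisfies
\[
|\theta_\lambda(\sigma_u)|\le m!\,u^m(N!)^{-1/u}\,d_\lambda^{1/u}.
\]
(It was applied to $f_\lambda$ in a similar way in Ref.~\cite{swanson}.) The second is due to Rasala \cite{rasala}. For $N\ge9$, every irreducible representation has $d_\lambda\ge N(N-3)/2$, except the trivial and standard ones and their products with the sign.

The inequalities $m!\le e\sqrt m\,(m/e)^m$ and $N!\ge(N/e)^N$ give
\[
|\theta_\lambda(\sigma_u)|/d_\lambda\le e\sqrt N\,d_\lambda^{-1+1/u}.
\]
For each divisor $u$ of $N$, exactly $\varphi(u)$ powers of $\gamma$ have the cycle type of $\sigma_u$, where $\varphi$ is Euler's function. Thus
\[
\frac{f_\lambda}{d_\lambda}=\frac1N\Big[1+\sum_{u|N,\ u>1}\varphi(u)\frac{\theta_\lambda(\sigma_u)}{d_\lambda}\Big].
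\]
Suppose that $d_\lambda\ge N(N-3)/2$. The terms with $u\le4$ contribute $O(\sqrt N\,d_\lambda^{-1/2})=O(N^{-1/2})$ to the sum. Since $\sum_{u|N}\varphi(u)=N$, those with $u\ge5$ contribute $O(N^{3/2}d_\lambda^{-4/5})=O(N^{-1/10})$. Both estimates are uniform in $\lambda$.

Three non-trivial representations remain. The sign has $f_\lambda=0$, because $\gamma$ is odd. In the standard representation the eigenvalues of $\gamma$ are the $N$th roots of unity other than $1$, so again $f_\lambda=0$. In its product with the sign these eigenvalues are negated, so $f_\lambda/d_\lambda=1/(N-1)$. Hence $\omega_N\le[1+o(1)]/N$ for even $N$.

If $N$ is odd, then $\gamma\in S_{N-1}$. By Frobenius reciprocity, the restriction of $\lambda$ to $S_{N-1}$ contains the trivial representation only when $\lambda$ is trivial or standard. For every other $\lambda$, summing over the components of the restriction gives $f_\lambda/d_\lambda\le\omega_{N-1}$. For the standard representation, $f_\lambda=1$ because $\gamma$ has two orbits, and $d_\lambda=N-1$. Hence
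\[
\omega_N\le\max\{\omega_{N-1},1/(N-1)\},
\]
and both bounds extend to odd $N$.

For part (2), consider one round, and number the ring particles by their labels as in Eq.~(\ref{dual}). The labels are conserved, the parked particles stay in their traps, and the dynamics ignores the hidden variables. The $k$th term therefore keeps its hidden factor $P^k|h\rangle$ while its motional factor evolves. The particle labelled $B_j$ serves as particle $j$ in the next round.

Detection and fresh preparation act only on accessible variables, so every Kraus operator that they induce on $h$ is a polynomial in $P$. By Eq.~(\ref{proof}), a Kraus operator belonging to $Z=1$ annihilates the range of $\Pi_q$ for each $q\ne0$. It is therefore a multiple of $\Pi_0$. By Eq.~(\ref{main}), the squared moduli of these multiples sum to one. The round thus maps $\rho$ to $\Pi_0^{(n)}\rho\,\Pi_0^{(n)}$ on the outcome $Z=1$, where the superscript gives the size of the ring.

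Every element of $S_n$ is uniquely a power of $(1\,2\cdots n)$ times an element of $S_{n-1}$. By induction,
\[
\Pi_0^{(N)}\cdots\Pi_0^{(3)}\Pi_0^{(2)}=\Pi_{\rm sym},
\]
which is a coset factorization of the kind used for symmetrization in Ref.~\cite{barenco}. This proves part (2). $\square$

\end{document}
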